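\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{con}{Convention}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\begin{document}
\title{Todd Classes, Solid Angles, and Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational inner product determines a cycle representing the Todd class of
a toric variety. Thomas showed that for a certain realization of projective
space the coefficients of this cycle are the solid angles of the cones of
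the fan, and asked which other toric varieties have this property. We answer
the question for a class of varieties which includes all non-singular toric
varieties and all toric varieties of posets. The property holds if and only
if the generators of each cone lie in a root system and each $60^\circ$ face
splits off orthogonally; it is enough to test it in codimension at most
three. We classify the complete examples. They include non-singular
projective $n$-folds of every Picard number up to $2n$, and they give
formulas for numbers of lattice points in terms of external angles. For
posets, where the property had been expected to hold, it almost always fails.
\end{abstract}

\maketitle

\section{Introduction}

The Todd class of the toric variety of a fan $\Sigma$ is a rational
combination of the orbit closures $V(\s)$, $\s\in\Sigma$, and every way of
writing it so gives a formula for counting lattice points in polytopes. The
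coefficients are far from unique. However, the cycle-level intersection
product of Thomas \cite{Th} turns a rational inner product on the lattice
into one particular cycle
$$t(X)=\sum_{\s\in\Sigma}\mu(\s)[V(\s)],$$
and Pommersheim and Thomas \cite{PT} proved that $\mu(\s)$ depends only on
$\s$, even when $X$ is singular.

The inner product also attaches a much more elementary number to $\s$: its
solid angle $\alpha(\s)$, the fraction of the unit ball of $\spn\s$ which
lies in $\s$. Both $\mu$ and $\alpha$ are additive, and both sum to $1$ over
the maximal cones of a complete fan. Let us call $\Sigma$ \emph{angular} if
$\mu(\s)=\alpha(\s)$ for all $\s\in\Sigma$. Following Diaconis and Fulton
\cite{DF}, Thomas proved that the fan of $\Proj^n$ spanned by
$e_1-e_2,\dots,e_n-e_{n+1},e_{n+1}-e_1$ is angular
\cite[Theorem 12.1]{Th}. He ended his paper by asking which fans are
angular. He noted that examples of Morelli \cite{Mo} exclude some, and
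suggested that the fans coming from posets might be angular.

We answer this question for all fans which are \emph{torsion-free}, meaning
that the invariant affine open subsets of the orbit closures have
torsion-free class groups. Non-singular fans and the fans of posets are
torsion-free. Our main result, Theorem \ref{main}, is that such a fan is
angular if and only if it satisfies two conditions:
\begin{enumerate}
\item[(R1)] If $u$ and $v$ are the primitive generators of a two-dimensional
cone of $\Sigma$, in either order, then $2(u,v)/(v,v)$ is an integer.
\item[(R2)] If moreover $u$ and $v$ make an angle of $60^\circ$, then in
every cone of $\Sigma$ containing them the remaining generators are
orthogonal to both.
\end{enumerate}
Condition (R1) forces the generators of each cone to lie in a root system.
The same theorem says that if $\mu=\alpha$ on the cones of dimension at most
three, then $\mu=\alpha$ on all cones.

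For complete torsion-free fans the answer is more concrete (Theorem
\ref{complete}). In dimension $n\geq5$, such a fan which is angular and is
not an orthogonal product is either Thomas's example, or has all its rays in
one of two explicit sets, of sizes $3n$ and $3n+1$. Conversely, every fan on
these rays is angular, however its cones are arranged.

Sections 2 and 3 contain preliminaries. In section 4 we prove that the Weyl
group translates of a cone spanned by roots cover space uniformly, provided
that the cone has no $60^\circ$ face. This is the source of all our positive
results, and it needs no hypothesis on singularities. For the cone spanned
by the simple roots it is due to Denham \cite{De}, following De Concini and
Procesi \cite{DP}. Section 5 finds the obstructions in dimensions two and
three. Sections 6 and 7 prove the criterion and the classification. Section
8 works out examples and lattice point formulas, and section 9 treats
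posets. Section 10 explains what we can and cannot say about fans which are
not torsion-free.

\section{Preliminaries}

We use the notation of \cite{Fu} and \cite{Th}. Let $N$ be a lattice of rank
$n$, with a positive definite inner product $(\cdot,\cdot)$ which takes
rational values on $N$. Cones are strongly convex polyhedral cones, and are
rational whenever a lattice is present. We put $N_\s=N\cap\spn\s$. We write
$\tau\prec\s$ if $\tau$ is a proper face of $\s$, and $\s\rightarrow\tau$ if
$\tau$ is a facet of $\s$. The \emph{generators} of a cone or a fan are the
first lattice points on its rays. Two generators of $\s$ are \emph{adjacent}
if they span a two-dimensional face. A \emph{$60^\circ$ face} is a
two-dimensional face with that angle.

If the generators of $\s$ are divided between two orthogonal subspaces, then
the two sets span faces $\s_1$ and $\s_2$, and we write
$\s=\s_1\oplus\s_2$. In this case $\alpha(\s)=\alpha(\s_1)\alpha(\s_2)$,
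since $\alpha$ is Gaussian measure.

We need the following facts about the rational numbers $\mu(\s)$. They are
\cite[Theorem 9.1]{Th} and \cite[Corollary 1]{PT}.
\begin{enumerate}
\item[(M1)] If $\s$ is non-singular, with generators $v_1,\dots,v_k$, then
$\mu(\s)$ is the coefficient of $Y_1\cdots Y_k$ when
$\prod_i Y_i/(1-e^{-Y_i})$ is expanded in the basis of square-free monomials
of the ring
$$\Q[Y_1,\dots,Y_k]\Big/\Big\langle\, Y_i\sum_{j=1}^k(v_i,v_j)Y_j
\;\Big|\;1\leq i\leq k\Big\rangle.$$
\item[(M2)] If $\s$ is subdivided, then $\mu(\s)$ is the sum of $\mu$ over
the maximal cones of the subdivision.
\item[(M3)] For any fan, $\sum\mu(\s)[V(\s)]$ represents the Todd class.
Consequently, if $Q$ is a full-dimensional lattice polytope in the dual
space, then $Q$ contains $\sum_F\mu(\s_F)\vol(F)$ lattice points. Here $F$
runs over the faces of $Q$, $\s_F$ is the normal cone of $F$, and $\vol(F)$
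is normalized by the lattice in the affine span of $F$.
\end{enumerate}

By (M1) and (M2), $\mu(\s)$ depends only on the isometry class of the pair
$(N_\s,\s)$. Also,
\begin{equation}\label{product}
\mu(\s_1\oplus\s_2)=\mu(\s_1)\mu(\s_2)\qquad\text{if }
N_{\s_1\oplus\s_2}=N_{\s_1}+N_{\s_2}.
\end{equation}
Indeed, for non-singular cones the ring in (M1) is a tensor product, and the
general case follows by subdividing $\s_1$ and $\s_2$. Finally, a complete
toric variety has $\chi(\mathcal O_X)=1$, so by (M3) the sum of $\mu$ over
the maximal cones of a complete fan is $1$.

\begin{con}
We write $\one_\s$ for the indicator function of $\s$. When we say that a
linear combination of indicator functions is constant on a vector space, we
always disregard a finite union of proper subspaces.
\end{con}

\begin{lemma}\label{cover}
Let $G$ be a finite group of isometries of $N_\s$. If
$\sum_{g\in G}\one_{g\s}$ is constant on $\spn\s$, then
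$\mu(\s)=\alpha(\s)$.
\end{lemma}

\begin{proof}
Let $c$ be the constant. The facet hyperplanes of the cones $g\s$ cut
$\spn\s$ into a complete fan. Each of its maximal cones lies in $g\s$ for
exactly $c$ elements $g$. So $|G|\mu(\s)=\sum_g\mu(g\s)=c$. In the same way,
$|G|\alpha(\s)=c$.
\end{proof}

We call $\Sigma$ \emph{torsion-free} if for all $\tau\prec\s$ in $\Sigma$,
\begin{equation}\label{tf}
N_\s=\sum_{\g\preceq\s,\ \g\rightarrow\tau}N_\g.
\end{equation}
This says that the generators of the image of $\s$ in $N_\s/N_\tau$ generate
that lattice, which is to say that the class group of $V(\tau)\cap U_\s$ has
no torsion. Taking $\tau=0$, we see that the generators of $\s$ generate
$N_\s$. In particular the simplicial cones of $\Sigma$ are non-singular.
Taking $\tau$ to be a ray, we then see that any one generator of $\s$,
together with those adjacent to it, generates $N_\s$.

The generators of the faces $\g$ in \eqref{tf} always span the vector space
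$\spn\s$. So $\Sigma$ is torsion-free whenever every linearly independent
set of generators of a cone is part of a basis of $N$, and in particular
whenever it is non-singular.

\section{Two Lemmas from Convex Geometry}

The first lemma passes information from adjacent generators to arbitrary
ones. Its second assertion is a form of Coxeter's observation on polyhedra
with no obtuse dihedral angles \cite{Co}.

\begin{lemma}\label{adjacent}
Let $\Sigma$ be a complete fan, or the fan of faces of a single cone. Let
$u$ and $v$ be distinct generators of $\Sigma$. Then there is a cone
$\s\in\Sigma$ containing $v$ such that
$$u=\lambda v+\sum_i c_iu_i,\qquad \lambda\leq0,\quad c_i>0,$$
where the $u_i$ are distinct generators adjacent to $v$ in $\s$. In
particular, if no two-dimensional cone of $\Sigma$ is acute, then
$(u,v)\leq0$.
\end{lemma}

\begin{proof}
Choose $\s$ containing $v+\epsilon u$ for all small $\epsilon\geq0$. Then
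$u\in\s+\R v$. The rays of the image of $\s$ modulo $\R v$ are spanned by the
generators adjacent to $v$, so we obtain an expression as above with
$\lambda\in\R$. If $\lambda>0$, then $u\in\s$, and the ray through $u$,
being a face of $\s$, contains $v$. This is impossible. For the last
statement, take the inner product with $v$.
\end{proof}

Now let $V$ be a Euclidean space, and let $f=\sum_j c_j\one_{\s_j}$ be a
finite sum, where the $\s_j$ are full-dimensional cones. For a unit vector
$\nu$, put
$$\partial_\nu f=\sum c_j\one_{\s_j\cap\nu^\perp},$$
summing over those $j$ for which $\s_j$ has a facet with inward normal
$\nu$.

\begin{lemma}\label{wall}
If $f(-x)=f(x)$ for all $x$, and each $\partial_\nu f$ is constant on
$\nu^\perp$, then $f$ is constant on $V$.
\end{lemma}

\begin{proof}
The facet hyperplanes of the $\s_j$ cut $V$ into chambers, on each of which
$f$ is constant. At a generic point $p$ of such a hyperplane $\nu^\perp$,
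$$f(p+\epsilon\nu)-f(p-\epsilon\nu)=\partial_\nu f(p)-\partial_{-\nu}f(p)$$
for small $\epsilon>0$. Replacing $p$ by $-p$ changes the sign of the left
side, and leaves the right side alone. So both are zero, and $f$ takes the
same value on any two chambers which share a wall.
\end{proof}

\section{Cones Spanned by Roots}

Root systems are finite, reduced and crystallographic; see \cite{Hu} for the
standard facts which we use. A \emph{root cone} is a cone $\s$ whose rays are
spanned by elements of some root system. Let $W_\s$ be the group generated by
the reflections in these roots, and let $\Phi_\s$ be the root system formed
by their $W_\s$-orbits. The irreducible components of $\Phi_\s$ decompose
$\s$ as an orthogonal sum of faces. We call $\s$ \emph{irreducible} if there
is only one component.

\begin{theorem}\label{uniform}
Let $\s$ be a root cone with no $60^\circ$ face. Then
$\sum_{w\in W_\s}\one_{w\s}$ is constant on $\spn\s$.
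\end{theorem}

\begin{proof}
We begin by showing that $-\s=w\s$ for some $w\in W_\s$. For this we may
suppose that $\s$ is irreducible. If $\Phi_\s$ has two root lengths, it is of
type $B$, $C$, $F$ or $G$, and $-1\in W_\s$. Otherwise, two independent roots
make an angle of $60^\circ$, $90^\circ$ or $120^\circ$, so no
two-dimensional face of $\s$ is acute. By Lemma \ref{adjacent}, the roots on
the rays of $\s$ have pairwise non-positive inner products. They lie in an
open half-space, so they are linearly independent, and are therefore a set
of simple roots for the system $\Phi_\s$ which they generate. The longest
element of $W_\s$ takes $\s$ to $-\s$.

It follows that $f=\sum_{w\in W_\s}\one_{w\s}$ is an even function on
$V=\spn\s$. We now use induction on $\dim\s$, the case $\s=0$ being trivial.
Let $\tau$ be a facet of $\s$, with inward unit normal $\nu_\tau\in V$. Its
translates contribute to $\partial_\nu f$ the function
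\begin{equation}\label{contribution}
\sum_{w:\ w\nu_\tau=\nu}\one_{w\tau}.
\end{equation}
The subgroup $W_\tau$ fixes $\nu_\tau$, so the sum is over a union of cosets
$gW_\tau$. By the induction hypothesis for $\tau$, the sum over each coset
is constant on $\nu^\perp$. Thus $\partial_\nu f$ is constant, and Lemma
\ref{wall} finishes the proof.
\end{proof}

Combining this with Lemma \ref{cover}, we obtain:

\begin{cor}\label{suff}
If $\s$ is a root cone with no $60^\circ$ face and $W_\s$ preserves $N_\s$,
then $\mu(\s)=\alpha(\s)$. In particular, let $\Phi\subset N_\Q$ be a root
system whose Weyl group preserves $N$. Then every fan whose rays are spanned
by elements of $\Phi$, and which contains no two-dimensional cone of angle
$60^\circ$, is angular.
\end{cor}

\section{Cones of Dimension Two and Three}

We turn to necessary conditions. They rest on the fact that $\mu$ is
rational, while solid angles seldom are.

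\begin{prop}\label{two}
Let $\s$ be a two-dimensional cone with generators $u,v$ and angle $\theta$.
Put $a=2(u,v)/(u,u)$ and $b=2(u,v)/(v,v)$.
\begin{enumerate}
\item[(i)] If $\alpha(\s)$ is rational, then $ab\in\{0,1,2,3\}$.
\item[(ii)] If $\s$ is non-singular, then $\mu(\s)=\alpha(\s)$ if and only if
$a$ and $b$ are integers.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\alpha(\s)=\theta/2\pi$ and $ab=4\cos^2\theta=2+2\cos2\theta$. If
$\alpha(\s)$ is rational, then $ab$ is a rational algebraic integer in
$[0,4)$. This proves (i).

In the ring of (M1), $Y_1^2=-\frac a2Y_1Y_2$ and $Y_2^2=-\frac b2Y_1Y_2$.
The quadratic term of the product in (M1) is
$\frac14Y_1Y_2+\frac1{12}(Y_1^2+Y_2^2)$. So for non-singular $\s$,
\begin{equation}\label{mutwo}
\mu(\s)=\frac14-\frac{a+b}{24}.
\end{equation}
Either condition in (ii) implies that $m=ab$ is $0$, $1$, $2$ or $3$. If
$m=0$, then $a=b=0$ and both conditions hold. Otherwise let $\varepsilon$ be
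the sign of $(u,v)$. For $m=1,2,3$ we have
$\varepsilon(\pi/2-\theta)=\pi/6,\pi/4,\pi/3$ respectively, so
$$\alpha(\s)=\frac14-\frac{\varepsilon(m+1)}{24}.$$
Thus $\mu(\s)=\alpha(\s)$ exactly when $a+b=\varepsilon(m+1)$. Given that
$ab=m$, this says that $\{a,b\}=\{\varepsilon,\varepsilon m\}$, which holds
exactly when $a$ and $b$ are integers.
\end{proof}

So a $60^\circ$ cone causes no trouble on its own. The trouble appears one
dimension higher. Note that the next result does not assume that $\s$ is
simplicial.

\begin{prop}\label{three}
If an irreducible three-dimensional root cone $\s$ has a $60^\circ$ face,
then $\alpha(\s)$ is irrational.
\end{prop}

\begin{proof}
The system $\Phi_\s$ is $A_3=D_3$, $B_3$ or $C_3$. So in suitable orthonormal
coordinates the rays of $\s$ are spanned by vectors $\pm e_i$ and
$\pm e_i\pm e_j$. Let $W$ be the group of signed permutations of the
coordinates, which has order $48$.

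A $60^\circ$ face has an inward normal of the form
$\nu=(\nu_1,\nu_2,\nu_3)$ with all $\nu_i=\pm1$. (In this proof we do not
normalize $\nu$.) The face is spanned by
$$\varepsilon(\nu_ie_i-\nu_je_j)\quad\text{and}\quad
\varepsilon(\nu_ie_i-\nu_ke_k),$$
where $\{i,j,k\}=\{1,2,3\}$ and $\varepsilon=\pm1$. We call $\varepsilon$
the \emph{sign} of the face. It is unchanged when $W$ acts on the cone.

\begin{lemma}
All the $60^\circ$ faces of $\s$ have the same sign.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is positive and $\tau'$ is negative. We may assume that
$\tau$ has inward normal $\nu=(1,1,1)$ and is spanned by $e_1-e_2$ and
$e_1-e_3$. The inward normal $\nu'$ of $\tau'$ is not $\pm\nu$, and is
non-negative on $\tau$, so $\nu'_1=1$. Write the generators of $\tau'$ as
$\nu'_je_j-\nu'_ie_i$ and $\nu'_ke_k-\nu'_ie_i$. Since $\nu$ is non-negative
on them, $\nu'_i=-1$. So $i\neq1$, and we may take $i=2$. Then $\tau'$ is
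spanned by $e_1+e_2$ and $e_2+\nu'_3e_3$.

If $\nu'_3=1$, then $e_1-e_3$ lies in $\s\cap\nu'^\perp=\tau'$. If
$\nu'_3=-1$, then $e_2-e_3$ lies in $\s\cap\nu^\perp=\tau$. Both statements
are false.
\end{proof}

Suppose then that $\s$ has $p\geq1$ faces of angle $60^\circ$, all of sign
$\varepsilon$. Let $T$ be the cone spanned by $e_1+e_2$, $e_1+e_3$ and
$e_2+e_3$. Its three facets are $60^\circ$ faces, all negative. Consider
$$f=\sum_{w\in W}\bigl(3\cdot\one_{w\s}+\varepsilon p\cdot\one_{wT}\bigr).$$
This function is even, since $-1\in W$. We claim that each $\partial_\nu f$
is constant.

A facet $\tau$ of $\s$ whose angle is not $60^\circ$ contributes a constant,
by Theorem \ref{uniform} for $\tau$ and the argument given for
\eqref{contribution}. For the other facets, it suffices by symmetry to take
$\nu=(1,1,1)$. The six roots in $\nu^\perp$ divide it into sectors which are
alternately positive and negative. Let $h_+$ and $h_-$ be the indicator
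functions of the unions of the sectors of each sign. The stabilizer $S_3$ of
$\nu$ is transitive on the three sectors of each sign, so the sum
\eqref{contribution} for a face of sign $\pm$ is $2h_\pm$. The $60^\circ$
faces therefore contribute $6p\,h_\varepsilon+6\varepsilon p\,h_-$ in all.
This is $6p$ if $\varepsilon=1$, and $0$ if $\varepsilon=-1$, which proves
the claim.

By Lemma \ref{wall}, $f$ is constant, and the constant is an integer.
Averaging over the unit ball gives
$$48\bigl(3\alpha(\s)+\varepsilon p\,\alpha(T)\bigr)\in\Z.$$
The dihedral angles of $T$ are those of a regular tetrahedron, so
$\alpha(T)=(3\arccos\frac13-\pi)/4\pi$. This is irrational, because $2/3$ is
not an algebraic integer. Hence $\alpha(\s)$ is irrational.
\end{proof}

\section{The Criterion}

We can now prove the main result.

\begin{theorem}\label{main}
For a torsion-free fan $\Sigma$, the following are equivalent:
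\begin{enumerate}
\item[(i)] $\Sigma$ is angular.
\item[(ii)] $\mu(\s)=\alpha(\s)$ for all $\s\in\Sigma$ of dimension at most
three.
\item[(iii)] $\Sigma$ satisfies {\rm(R1)} and {\rm(R2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a non-zero vector $v$ of a lattice $L$ \emph{reflective} if
$2(x,v)/(v,v)\in\Z$ for all $x\in L$. We need two lemmas, in both of which
$\Sigma$ is a torsion-free fan satisfying (R1).

\begin{lemma}\label{roots}
The generators of any $\s\in\Sigma$ are reflective in $N_\s$. Consequently
$\s$ is a root cone, and $W_\s$ preserves $N_\s$. If $\Sigma$ is complete,
then its generators generate a root system with root lattice $N$.
\end{lemma}

\begin{proof}
Let $v$ be a generator of $\s$. The number $2(x,v)/(v,v)$ is an integer when
$x$ is $v$ or is adjacent to $v$, and these vectors generate $N_\s$. So $v$
is reflective. The reflections in the generators of $\s$ thus generate a
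group of isometries of $N_\s$, which must be finite. The orbits of the
generators consist of primitive reflective vectors, and so form a root
system. If $\Sigma$ is complete, every generator lies in a cone $\s$ with
$N_\s=N$, and the same argument applies to all the generators at once.
\end{proof}

\begin{lemma}\label{split}
Let $\tau$ be a $60^\circ$ face of $\s\in\Sigma$. Suppose that every
three-dimensional face of $\s$ containing $\tau$ is the orthogonal sum of
$\tau$ and a ray. Then every reflective vector of $N_\s$ lies in $N_\tau$ or
is orthogonal to $\tau$.
\end{lemma}

\begin{proof}
For each of these three-dimensional faces $\g$, the lattice $N_\g$ is
generated by $N_\tau$ and a vector orthogonal to $\tau$. By \eqref{tf},
$N_\s$ is the orthogonal direct sum of $N_\tau$ and a lattice $L$. Suppose
that $u=t+l$ is reflective, where $t\in N_\tau$ and $l\in L$ are both
non-zero. The integer $2(t,u)/(u,u)=2(t,t)/(u,u)$ is strictly between $0$
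and $2$, so $(u,u)=2(t,t)$. Therefore, for each generator $v$ of $\tau$,
$$\frac{(v,t)}{(t,t)}=\frac{2(v,u)}{(u,u)}\in\Z.$$
By (R1) the two generators of $\tau$ have equal length, so they are shortest
non-zero vectors in the hexagonal lattice $N_\tau$. Thus $(v,v)\leq(t,t)$,
and the Cauchy--Schwarz inequality shows that $v$ is orthogonal to $t$ or
equal to $\pm t$. This cannot be true of two vectors in the plane which make
an angle of $60^\circ$.
\end{proof}

We return to the theorem. Clearly (i) implies (ii). Assume (ii). The
two-dimensional cones of $\Sigma$ are non-singular, so Proposition \ref{two}
gives (R1). Let $\g\in\Sigma$ be a three-dimensional cone with a $60^\circ$
face $\tau$. It is a root cone by Lemma \ref{roots}, and
$\alpha(\g)=\mu(\g)$ is rational. By Proposition \ref{three}, $\g$ is
reducible. The generators of $\tau$ belong to the same component, so $\g$ is
the orthogonal sum of $\tau$ and a ray. Lemmas \ref{roots} and \ref{split}
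now give (R2).

Finally, assume (iii). We prove $\mu(\s)=\alpha(\s)$ by induction on
$\dim\s$. If $\s$ has no $60^\circ$ face, this follows from Lemma
\ref{roots} and Corollary \ref{suff}. If $\s$ has a $60^\circ$ face $\tau$,
then $\s=\tau\oplus\s'$ by (R2). Since $N_\s$ is generated by the generators
of $\s$, we may apply \eqref{product}. By Proposition \ref{two} and the
induction hypothesis,
$$\mu(\s)=\mu(\tau)\mu(\s')=\alpha(\tau)\alpha(\s')=\alpha(\s).$$
This proves the theorem.
\end{proof}

\section{Complete Toric Varieties}

For $n\geq3$, define two subsets of $\Z^n$, with its standard inner product:
\begin{align*}
R_n&=\{\pm e_1,\dots,\pm e_n\}\cup
\{e_1-e_2,\ e_2-e_3,\ \dots,\ e_{n-1}-e_n,\ e_n-e_1\},\\
R'_n&=\{\pm e_1,\dots,\pm e_n\}\cup
\{-e_1-e_2,\ e_1-e_2,\ \dots,\ e_{n-1}-e_n,\ e_{n-1}+e_n\}.
\end{align*}
They have $3n$ and $3n+1$ elements, and neither contains two vectors at an
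angle of $60^\circ$. By an orthogonal product of fans we mean their product
in the orthogonal direct sum of their lattices. Rescaling the inner product
changes neither $\mu$ nor $\alpha$.

\begin{theorem}\label{complete}
A complete torsion-free fan is angular if and only if it is an orthogonal
product of fans each of which, up to isometry and scaling, is of one of the
following kinds, where $n$ and $N$ denote its dimension and its lattice.
\begin{enumerate}
\item[(i)] $n\leq2$, and the generators lie in a root system.
\item[(ii)] $N$ is the root lattice of $A_n$, and the fan is that of
$\Proj^n$, with generators $e_1-e_2,\dots,e_n-e_{n+1},e_{n+1}-e_1$.
\item[(iii)] $n\geq3$, $N$ is $\Z^n$ or its sublattice of vectors with even
coordinate sum, and the rays are spanned by a subset of $R_n$ or by a subset
of $R'_n$.
\item[(iv)] $N$ is the root lattice of $F_4$, the generators are roots, and
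no two-dimensional cone has angle $60^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factors of a torsion-free fan are torsion-free. Those of the first kind
are angular by Proposition \ref{two}, and the others are angular by
Corollary \ref{suff}. Products are handled by \eqref{product}.

Conversely, let $\Sigma$ be complete, torsion-free and angular. By Theorem
\ref{main} and Lemma \ref{roots}, its generators generate a root system
$\Phi$ with root lattice $N$. Suppose that $\Phi$ is divided between
orthogonal complements $V_1$ and $V_2$. Then $N$ splits accordingly, and
every cone has the form $\s_1\oplus\s_2$ with $\s_j\subset V_j$. The cones
lying in $V_j$ form a complete fan $\Sigma_j$ in $V_j$. Given
$\s_j\in\Sigma_j$, choose $p_j$ in its relative interior. The cone of
$\Sigma$ with $p_1+p_2$ in its relative interior must be $\s_1\oplus\s_2$.
So $\Sigma$ is the orthogonal product of $\Sigma_1$ and $\Sigma_2$.

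We may therefore assume that $\Phi$ is irreducible, and also that $n\geq3$.
Then no cone has a $60^\circ$ face $\tau$: otherwise (R2) and Lemma
\ref{split}, applied to a maximal cone containing $\tau$, would divide $\Phi$
between $\spn\tau$ and its orthogonal complement. If $\Phi$ is $F_4$, we are
in case (iv). Two possibilities remain.

First, suppose that all roots have the same length, say $(v,v)=2$. No
two-dimensional cone is acute, so by Lemma \ref{adjacent} the Gram matrix of
the generators has non-positive entries off the diagonal. It is positive
semidefinite, and it is indecomposable since $\Phi$ is irreducible. The
kernel of such a matrix has dimension at most one \cite[\S2.6]{Hu}. So there
are exactly $n+1$ generators $v_0,\dots,v_n$, and any $n$ of them span a
cone of $\Sigma$. These cones are non-singular, so $v_0+\dots+v_n=0$. The
off-diagonal entries in each row of the Gram matrix are thus equal to $0$ or
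$-1$, and sum to $-2$. The graph which they define is connected and
$2$-regular, so it is a cycle. This is case (ii).

Second, suppose that $\Phi$ is $B_n$ or $C_n$. In the usual coordinates,
$N$ is one of the lattices in (iii), and each root is a multiple of some
$e_i$ or has the form $\pm e_i\pm e_j$.

\begin{lemma}\label{nosixty}
In this situation, no two generators of $\Sigma$, adjacent or not, make an
angle of $60^\circ$.
\end{lemma}

\begin{proof}
If two did, we could assume that they were $v=e_1+e_2$ and $u=e_1+e_3$.
Write $u=\lambda v+\sum c_iu_i$ as in Lemma \ref{adjacent}. Let $H$ be the
plane spanned by $e_1$ and $e_2$. A root outside $H$ whose first or second
coordinate is positive makes an angle of $60^\circ$ with $v$, so it is not
one of the $u_i$. Also, at most one $u_i$ lies in $H$, since distinct faces
of $\s$ have distinct spans.

As $\lambda\leq0$, some $u_i$, say $u_1$, has positive first coordinate. So
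$u_1\in H$, and $u_1$ is $e_1-e_2$ or a multiple of $e_1$. It follows that
no $u_i$ has positive second coordinate. Comparing second coordinates gives
$\lambda=0$. But then $u\in\s$, and the ray through $u$ is a face of $\s$
containing $u_1$. This is absurd, since $u\notin H$.
\end{proof}

Form a simple graph on $\{1,\dots,n\}$ by joining $i$ to $j$ if some
$\pm e_i\pm e_j$ is a generator. It is connected, because $\Phi$ is
irreducible. By the lemma, generators belonging to two different edges at
the vertex $i$ have opposite $i$-th coordinates. So every vertex has degree
at most two, and the graph is a cycle or a path. Number its vertices in
order. At each vertex $i$ of degree two, change the sign of $e_i$ if
necessary, so that the generators on the following edge involve $+e_i$ and
those on the preceding edge involve $-e_i$. The rays are now spanned by
elements of $R_n$ if the graph is a cycle, and of $R'_n$ if it is a path.
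This is case (iii).
\end{proof}

There are finitely many fans of the fourth kind, and we do not list them. An
example in which $\Phi$ is all of $F_4$ is the fan of $\Proj^2\times\Proj^2$
whose two triples of generators are $e_1-e_2$, $e_2-e_3$, $e_3-e_1$ and
$(2,0,0,0)$, $(-1,1,-1,1)$, $(-1,-1,1,-1)$.

\section{Examples and Lattice Points}

\begin{ex}[Weighted projective spaces]
Let $\Phi$ be an irreducible root system, with root lattice $N$, simple
roots $v_1,\dots,v_n$, and highest root $\sum m_iv_i$. The simple roots and
the lowest root generate the fan of $\Proj(1,m_1,\dots,m_n)$. It need not be
torsion-free, but it is angular by Corollary \ref{suff}. Each cone $\s$ is
spanned by simple roots for $\Phi_\s$, so its solid angle is given by
\cite[Theorem 1.3]{DP}. The coefficient of $[V(\s)]$ in the Todd cycle is
therefore
$$\mu(\s)=\prod_{i=1}^{\dim\s}\frac{d_i-1}{d_i},$$
where the $d_i$ are the degrees of $W_\s$. Type $A$ is
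\cite[Theorem 12.1]{Th}. Type $E_8$ gives $\Proj(1,2,2,3,3,4,4,5,6)$.
\end{ex}

\begin{ex}[Non-singular varieties]
Let $S\subset R_n$ contain the $n$ vectors $e_i-e_{i+1}$ (indices modulo
$n$), at least one $e_k$, and at least one $-e_l$. Then $S$ positively spans
$\R^n$. Perturbing the facets of a polytope circumscribed about a sphere, we
obtain a simple polytope whose facet normals are exactly $S$. The matrix with
columns $R_n$ is totally unimodular, so the normal fan is non-singular in
$\Z^n$. It is angular by Corollary \ref{suff}. This gives non-singular
projective examples of every Picard number from $2$ to $2n$.
\end{ex}

For fans on $R_n$ the coefficients can be written down. By additivity it is
enough to consider simplicial cones. A linearly independent subset of $R_n$
breaks into orthogonal pieces, each consisting of a path along the cycle
together with at most one vector $\pm e_k$ at a vertex of that path. A piece
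without such a vector is isometric to the cone spanned by
$e_1-e_2,\dots,e_{m-1}-e_m$, which has solid angle $1/m$ by cyclic symmetry.
Using $e_i\mapsto-e_{m+1-i}$ if necessary, any other piece is isometric to
the cone $\g_{m,k}$ spanned by
$$e_1-e_2,\ \dots,\ e_{m-1}-e_m,\ e_k\qquad(1\leq k\leq m).$$

\begin{prop}\label{arcsine}
Put $q_j=4^{-j}\binom{2j}{j}$. Then, in the lattice $\Z^m$,
$$\mu(\g_{m,k})=\alpha(\g_{m,k})=\frac km\,q_k\,q_{m-k}.$$
\end{prop}

The value of $\alpha(\g_{m,m})$ is a classical result of Sparre Andersen
\cite{SA}.

\begin{proof}
The first equality is Corollary \ref{suff}. Write
$b_{m,k}=\alpha(\g_{m,k})$. Subdividing $\g_{m,k+1}$ at
$e_k=(e_k-e_{k+1})+e_{k+1}$ produces $\g_{m,k}$ and a copy of
$\g_{k,k}\oplus\g_{m-k,1}$. Also, the half-space $\sum x_i\geq0$ is tiled by
the $m$ cones spanned by $e_1$ and all but one of the cyclic differences
$e_i-e_{i+1}$, and these are copies of $\g_{m,1},\dots,\g_{m,m}$. Hence
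$$b_{m,k+1}-b_{m,k}=b_{k,k}\,b_{m-k,1},\qquad \sum_{k=1}^mb_{m,k}=\frac12.$$
These equations determine the $b_{m,k}$ by induction on $m$, so we need only
check that the stated values satisfy them. With $j=m-k$, both sides of the
first equation become $q_kq_{j-1}/(2j)$, as one sees using
$2iq_i=(2i-1)q_{i-1}$. The second follows from $\sum_{k=0}^mq_kq_{m-k}=1$ by
pairing $k$ with $m-k$.
\end{proof}

Corollary \ref{suff} and (M3) have the following consequence.

\begin{cor}\label{points}
Let $Q\subset\R^n$ be an $n$-dimensional polytope with vertices in $\Z^n$,
whose outer facet normals all lie in $R_n$ or all lie in $R'_n$. Then for
every positive integer $t$,
$$\#(tQ\cap\Z^n)=\sum_F\alpha(\s_F)\vol(F)\,t^{\dim F}.$$
\end{cor}

The weights $\alpha(\s_F)$ are the ordinary external angles of $Q$. The
corollary applies, for instance, to any full-dimensional polytope defined by
inequalities $a_i\leq x_i\leq b_i$ and $x_i-x_{i+1}\leq c_i$, with integer
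constants and indices modulo $n$. In particular it applies to the polytopes
whose lattice points are the partitions lying between two given partitions.
It shows that all the Ehrhart coefficients are positive. Positivity has been
proved by other methods for skew Pitman--Stanley polytopes \cite{JM},
building on \cite{FMP}, and for polypositroids \cite{LS}; what is new here is
the formula for the coefficients.

\section{Toric Varieties of Posets}

Let $P$ be a poset with $n$ elements, and let $\widehat P$ be obtained by
adjoining a minimum $\hat0$ and a maximum $\hat1$. Let $\Sigma_P$ be the
normal fan of the order polytope of $P$; see \cite{St,T2}. It is a complete
fan in $\Z^P$. It has one generator $e_y-e_x$ for each cover relation $x<y$
of $\widehat P$, where $e_{\hat0}=e_{\hat1}=0$. These vectors form a totally
unimodular matrix, so $\Sigma_P$ is torsion-free.

There are two natural inner products. One is the standard one. The other is
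$(e_x,e_y)=1+\delta_{xy}$, which makes the generators roots of $A_n$, and
which gives Thomas's example when $P$ is a chain.

\begin{theorem}
\begin{enumerate}
\item[(i)] For the standard inner product, $\Sigma_P$ is angular if and only
if $P$ is a disjoint union of chains.
\item[(ii)] For the second inner product, $\Sigma_P$ is angular if and only
if $P$ is a chain or $n\leq2$.
\item[(iii)] If $P$ is connected, $n\geq5$, and $\widehat P$ has more than
$3n+1$ cover relations, then $\Sigma_P$ is not angular for any rational
inner product.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The fan is an orthogonal product over the components of $P$, so we may
assume that $P$ is connected. A chain gives an angular fan by Corollary
\ref{suff}. If $P$ is not a chain, then $n\geq3$, the generators generate
$B_n$, and some element has two upper covers or two lower covers in $P$. The
corresponding generators make an angle of $60^\circ$. By Lemma
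\ref{nosixty}, the fan is not angular.

(ii) The stated posets give fans of the first two kinds in Theorem
\ref{complete}. Conversely, suppose that $n\geq3$ and $\Sigma_P$ is angular.
The generators generate $A_n$, so by the proof of Theorem \ref{complete}
there are $n+1$ of them. The Hasse diagram of $\widehat P$ is therefore a
tree, and $P$ is a chain.

(iii) The matroid of the generators is that of the graph obtained from the
Hasse diagram of $\widehat P$ by identifying $\hat0$ and $\hat1$. This graph
is $2$-connected. Indeed, deleting the identified vertex leaves $P$, while
after deleting $x\in P$ every other element can still reach the identified
vertex, either upwards or downwards. So the matroid is connected, and
$\Sigma_P$ is not a non-trivial product. If it is angular, it is of the
second or third kind in Theorem \ref{complete}, and has at most $3n+1$ rays.
\end{proof}

That some $\Sigma_P$ are not angular can already be deduced from the
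existence of order polytopes with a negative Ehrhart coefficient \cite{LT}.
Those require $n\geq14$; see \cite{FMP}.

\section{Fans Which Are Not Torsion-Free}

We have not classified the angular fans with arbitrary singularities, and
Theorem \ref{main} does not extend to them as it stands. For example, let
$N=\Z^2+\Z(\frac13,\frac13)$, with the standard inner product. The positive
quadrant satisfies (R1) and (R2). Subdividing it at $(\frac13,\frac13)$ and
using \eqref{mutwo}, we find that $\mu=7/36$, whereas $\alpha=1/4$.

For simplicial cones, however, allowing singularities produces no new
shapes.

\begin{prop}
Let $\s$ be a simplicial cone whose faces of dimension at most three have
rational solid angles; for instance, a simplicial cone of any angular fan.
Then there is a lattice $N'\subset N_\Q$ in which $\s$ is non-singular and
the fan of faces of $\s$ is angular. In particular, all the faces of $\s$
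have rational solid angles.
\end{prop}

\begin{proof}
For distinct generators $u$ and $v$, the number
$m=4(u,v)^2/\bigl((u,u)(v,v)\bigr)$ is $0$, $1$, $2$ or $3$, by Proposition
\ref{two}. Join $u$ to $v$ if $m\neq0$; in that case $(u,u)/(v,v)$ is $m$
times a rational square. We rescale the generators by positive rational
numbers, one connected component at a time.

Suppose that a component contains a pair with $m=3$. If it had a third
element, we could choose one joined to this pair, with values $m'\geq1$ and
$m''\geq0$. The Gram determinant of the three unit vectors would be
$$1-\frac{3+m'+m''}4\pm\frac{\sqrt{3m'm''}}4.$$
It is rational, so $m''=0$ or $\{m',m''\}=\{1,3\}$. In either case it is not
positive, which contradicts linear independence. So the component is a pair,
and we rescale it to have squared lengths in the ratio $3$.

In any other component, the squared lengths lie in at most two classes
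modulo rational squares, and we rescale so that each is $c$ or $2c$ for a
fixed $c$. Pairs with $m=1$ then have equal lengths, and pairs with $m=2$
have squared lengths in the ratio $2$.

Let $N'$ be the lattice with the rescaled generators as a basis. In $N'$ the
faces of $\s$ form a non-singular fan satisfying (R1), so they are root
cones by Lemma \ref{roots}. Any three generators span a face, so Proposition
\ref{three} gives (R2). Now apply Theorem \ref{main}.
\end{proof}

What remains open in the simplicial case is thus an arithmetic question:
given one of these cones, for which other lattices is $\mu=\alpha$? When
there is no $60^\circ$ face, Corollary \ref{suff} supplies all the lattices
preserved by $W_\s$.

\begin{thebibliography}{FMP}

\bibitem[Co]{Co} H. S. M. Coxeter, \emph{Discrete groups generated by
reflections}, Ann. of Math. \textbf{35} (1934), 588--621.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A curious identity and
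the volume of the root spherical simplex}, with an appendix by J. R.
Stembridge, Rend. Lincei Mat. Appl. \textbf{17} (2006), 155--165.

\bibitem[De]{De} G. Denham, \emph{A note on De Concini and Procesi's curious
identity}, arXiv:0705.2263.

\bibitem[DF]{DF} P. Diaconis and W. Fulton, \emph{A growth model, a game, an
algebra, Lagrange inversion, and characteristic classes}, Rend. Sem. Mat.
Univ. Politec. Torino \textbf{49} (1991), 95--119.

\bibitem[FMP]{FMP} L. Ferroni, A. H. Morales and G. Panova, \emph{Skew
shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to Toric Varieties},
Princeton University Press, 1993.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection Groups and Coxeter
Groups}, Cambridge University Press, 1990.

\bibitem[JM]{JM} K. Jochemko and K. Menon, \emph{Ehrhart positivity for
marked order polytopes}, arXiv:2604.08394.

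\bibitem[LS]{LS} Y. Li and S. Shao, \emph{Polypositroids are Ehrhart
positive}, arXiv:2611.36392.

\bibitem[LT]{LT} F. Liu and A. Tsuchiya, \emph{Stanley's non-Ehrhart-positive
order polytopes}, Adv. in Appl. Math. \textbf{108} (2019), 1--10.

\bibitem[Mo]{Mo} R. Morelli, \emph{Pick's theorem and the Todd class of a
toric variety}, Adv. Math. \textbf{100} (1993), 183--231.

\bibitem[PT]{PT} J. Pommersheim and H. Thomas, \emph{Cycles representing the
Todd class of a toric variety}, J. Amer. Math. Soc. \textbf{17} (2004),
983--994; arXiv:math/0310036.

\bibitem[SA]{SA} E. Sparre Andersen, \emph{On the number of positive sums of
random variables}, Skand. Aktuarietidskr. \textbf{32} (1949), 27--36.

\bibitem[St]{St} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput.
Geom. \textbf{1} (1986), 9--23.

\bibitem[T1]{Th} H. Thomas, \emph{Cycle-level intersection theory for toric
varieties}, arXiv:math/0306144.

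\bibitem[T2]{T2} H. Thomas, \emph{Order-preserving maps from a poset to a
chain, the order polytope, and the Todd class of the associated toric
variety}, European J. Combin. \textbf{24} (2003), 809--814.

\end{thebibliography}

\end{document}
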